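\documentclass[11pt, a4paper, twoside, reqno]{amsart}
\usepackage[centering, totalwidth = 400pt, totalheight = 620pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{microtype, lmodern, eucal}
\usepackage[shortlabels]{enumitem}
\usepackage{color}
\definecolor{darkgreen}{rgb}{0,0.45,0}
\usepackage[colorlinks,citecolor=darkgreen,linkcolor=darkgreen]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Properties}[Theorem]{Properties}
\newtheorem{Assumptions}[Theorem]{Assumptions}
\newtheorem{Construction}[Theorem]{Construction}

\newcommand{\A}{\mathcal{A}}
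\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\atwo}{{\mathbf 2}}
\newcommand{\Str}{\mathbf{Str}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\Born}{\mathbf{Born}}
\newcommand{\JFib}{\mathbf{J}\text{-}\mathbf{Fib}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Los}{\L o\'s}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sh}{Sh}

\title{First-order model categories and dualisable $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{Keywords.} Algebraically fibrant objects, fibration categories, elementary classes, compactly assembled and dualisable $\infty$-categories.}
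\footnotetext{\emph{2020 Mathematics Subject Classification.} Primary: 18N40; Secondary 18N60, 18C35, 03C20, 55U35.}
\renewcommand{\thefootnote}{\arabic{footnote}}

\leftmargini=2em

\begin{abstract}
We determine which presentable homotopy theories can be axiomatised in finitary first-order logic. We show that a presentable $\infty$-category has a model whose fibrations and weak equivalences between fibrant objects are elementary classes if and only if it is compactly assembled --- in the stable case, if and only if it is dualisable. Presentability need not be assumed: the localisation of a first-order fibration category is always complete and cocomplete, and is compactly assembled once it has a set of generators. Conversely, using algebraically fibrant objects, we present each compactly assembled $\infty$-category by a combinatorial Quillen model category, axiomatised in regular logic, in which all objects are fibrant.
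\end{abstract}

\maketitle

\section{Introduction}

The homotopy theories of combinatorial model categories are exactly the presentable $\infty$-categories \cite{Dugger, HTT}. Each of them can be made algebraic: passing to \emph{algebraically fibrant} objects, which carry chosen solutions to lifting problems, one obtains an equivalent model in which every object is fibrant. This construction is due to Nikolaus \cite{Nikolaus}. It was extended by Bourke \cite{Bourke} and then by Bourke and Henry \cite{BH}, who obtained such a model from any combinatorial weak model category.

The algebra involved is in general infinitary, its arities being controlled by a regular cardinal which may be very large. The motivating examples are not like this. Kan complexes, quasicategories and chain complexes are the models of finitary first-order theories, and their fibrations and weak equivalences are also defined by sets of first-order sentences. Thus ultraproducts, the compactness theorem and the rest of classical model theory apply to them. The purpose of the present paper is to find out which homotopy theories admit a description of this kind.

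We pose the question without asking for cofibrations, colimits or infinite limits. A \emph{first-order fibration category} is a category of fibrant objects in the sense of Brown \cite{Brown}, made of structures and homomorphisms, whose fibrations and weak equivalences are elementary classes; see Definition~\ref{def:fo}. The axioms may use negation and any number of alternations of quantifiers. A model category is called first-order if it is locally finitely presentable and its fibrant objects form such a category.

One might expect the answer to be the compactly generated $\infty$-categories. This is what happens in ordinary category theory, where an elementary class closed under limits is locally finitely presentable \cite{Richter, Volger}. The correct answer turns out to be the larger class of \emph{compactly assembled} $\infty$-categories, the retracts of the compactly generated ones \cite{JJ, SAG}. The stable ones are the \emph{dualisable} $\infty$-categories, on which Efimov's $K$-theory is defined \cite{Efimov}. They include sheaves on locally compact Hausdorff spaces, almost modules and nuclear modules; see \cite{Efimov, KNP, Ramzi}. Our main result, Theorem~\ref{thm:main}, asserts that the following conditions on an $\infty$-category $\C$ are equivalent.
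\begin{itemize}
\item $\C$ is compactly assembled.
\item $\C$ is presented by a combinatorial Quillen model structure on a locally finitely presentable category, in which all objects are fibrant and whose fibrations and weak equivalences are axiomatised by regular sentences.
\item $\C$ is presented by a first-order fibration category whose weak equivalences are closed under colimits of $\omega$-chains.
\item $\C$ is presented by a first-order fibration category and has a set of generators.
\end{itemize}
In particular, \emph{a presentable stable $\infty$-category is dualisable just when it is first-order axiomatisable}.

The larger part of the work, in Section~\ref{sect:fo}, is to pass from first-order axioms to compact assembly. The difficulty is that a first-order fibration category need not have filtered colimits, nor do we know that filtered diagrams in its localisation can be rectified. It does have reduced products, as a consequence of the Feferman--Vaught theorem, and these depend only on a family of objects. The comparison theorem of Section~\ref{sect:comparison} allows us to transfer properties of reduced products to arbitrary filtered colimits. The converse construction, in Section~\ref{sect:fibrant}, is a right Bousfield localisation of one of the model structures of \cite{BH}.

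In Section~\ref{sect:recognise} we combine the two directions and draw the following consequences.
\begin{itemize}
\item A presentable stable $\infty$-category is dualisable if and only if it has a locally finitely presentable combinatorial model in which all objects are fibrant and weak equivalences are closed under filtered colimits.
\item In a compactly assembled $\infty$-category, the notion of first-order property does not depend on the model. A first-order property that is stable under finite limits is stable under all limits and filtered colimits.
\item Sheaves on a Hausdorff space have a first-order model just when the space is locally compact. The homotopy theory of strict $\omega$-categories has none.
\end{itemize}
We also show by an example that the hypothesis about generators cannot be dropped.

Finally, let us mention the closest earlier work. For compactly generated triangulated categories, the relationship between smashing localisations and definable subcategories is due to Krause \cite{Krause00, Krause02}. Makkai \cite{Makkai} and Bardomiano Mart\'inez and Henry \cite{BMH} study homotopy invariant formulas \emph{within} a given homotopy theory, whereas we are concerned with axiomatising the homotopy theory itself. Homotopy colimits are obtained from limits and accessibility, in an enriched setting, in \cite{BLV}. The idea of mapping a directed colimit into a reduced product of its terms is classical in the model theory of ordinary categories \cite{Richter, Volger, AR}, and our elementary chains are a homotopical form of Keisler's sandwich arguments \cite[\S5.2]{CK}.

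\section{Preliminaries on fibration categories and $\infty$-categories}\label{sect:prelim}

Our references for $\infty$-categories are \cite{HTT} and \cite{Cisinski}. We write $\Spc$ for the $\infty$-category of spaces, $\C^\atwo$ for the $\infty$-category of arrows of $\C$, and $\Delta X$ for a constant diagram. Localisations of large categories are formed in a larger universe. By \cite[5.3.1.18]{HTT}, filtered colimits may always be indexed by directed posets. A \emph{set of generators} of $\C$ is a small set of objects $A$ for which the functors $\Map(A,-)$ are jointly conservative.

\subsection{Fibration categories}

\begin{Definition}
A \emph{fibration category} is a category $\F$ with a terminal object and two classes of morphisms, the fibrations and the class $W$ of weak equivalences, each containing the isomorphisms and closed under composition, such that:
\begin{itemize}
\item $W$ satisfies 2-out-of-6, and each map $X \to 1$ is a fibration;
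\item pullbacks of fibrations exist, and both the fibrations and the trivial fibrations (the fibrations in $W$) are stable under pullback;
\item each morphism factors as a weak equivalence followed by a fibration.
\end{itemize}
A functor is \emph{exact} if it preserves the two classes, the terminal object and pullbacks of fibrations. We write $\gamma:\F \to L(\F)$ for the $\infty$-categorical localisation at $W$, and say that $\F$ \emph{presents} $L(\F)$.
\end{Definition}

The fibrant objects of a model category form a fibration category presenting its underlying $\infty$-category.

\begin{Properties}\label{prop:fib}
We need the following facts about a fibration category $\F$.
\begin{enumerate}[(i)]
\item\label{fib:lex} $L(\F)$ has finite limits and $\gamma$ preserves the terminal object and pullbacks of fibrations. Exact functors induce left exact functors \cite[\S7.5]{Cisinski}.
\item\label{fib:sat} $\gamma f$ is invertible if and only if $f \in W$ \cite[Theorem 7.2.7]{RB}.
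\item\label{fib:diag} If $K$ is a set or the category $\atwo$, then $\F^K$ is a fibration category with the levelwise structure, and $L(\F^K) \to L(\F)^K$ is an equivalence \cite[7.7.1 and 7.6.17]{Cisinski}.
\item\label{fib:map} Let $T(A) \subseteq \F/A$ be the full subcategory of trivial fibrations $A' \to A$. By the calculus of fractions \cite[\S7.2]{Cisinski} we have, naturally in $X$,
\[ \Map(\gamma A,\gamma X) \simeq \colim_{A' \in T(A)^\op} \Hom(A',X), \]
the colimit being taken in spaces.
\item\label{fib:factor} If $j:X \to Y$ is a map of $\F$ and $\gamma j$ factors through $\gamma E$, then there is a trivial fibration $t:X' \to X$ such that $jt$ factors, in $\F$, through an object $Z$ with $\gamma Z \simeq \gamma E$.

Indeed, represent $\gamma E \to \gamma Y$ by a fibration $Z \to Y$. By \ref{fib:lex}, the fibration $X \times_Y Z \to X$ has a section in $L(\F)$. By \ref{fib:map} and \ref{fib:sat}, there is thus a map $X'' \to X \times_Y Z$ whose composite to $X$ lies in $W$. Factor it as a weak equivalence followed by a fibration $X' \to X \times_Y Z$.
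\end{enumerate}
\end{Properties}

\subsection{Compactly assembled $\infty$-categories}

For us, compactly generated and compactly assembled $\infty$-categories are presentable by definition. Thus $\C$ is \emph{compactly assembled} if it is presentable and is a retract, by colimit preserving functors, of a compactly generated $\infty$-category. A presentable stable $\infty$-category is compactly assembled just when it is dualisable for Lurie's tensor product \cite[D.7.3.1]{SAG}.

One says that directed colimits \emph{distribute over products} in $\C$ if, for each small family of directed diagrams $X_s:I_s \to \C$, the map
\begin{equation}\label{eq:dist}
\colim_{g \in \prod_s I_s}\ \prod_s X_s(g_s) \longrightarrow \prod_s \colim X_s
\end{equation}
is invertible. This is so in sets and in spaces, and hence in locally finitely presentable categories and in compactly generated $\infty$-categories. The following characterisation is known; see \cite[\S21.1.2]{SAG} and \cite{KNP}.

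\begin{Properties}\label{prop:ca}
For a presentable $\infty$-category $\C$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\C$ is compactly assembled.
\item\label{ca:adj} There are a compactly generated $\D$ and a colimit preserving functor $k:\D \to \C$ having a fully faithful left adjoint $\ell$.
\item\label{ca:dist} Directed colimits in $\C$ commute with finite limits and distribute over products.
\end{enumerate}
Let us recall why \ref{ca:dist} implies \ref{ca:adj}. Choose $\kappa$ so that $\C$ is $\kappa$-compactly generated, and let $k:\Ind(\C^\kappa) \to \C$ be the colimit functor. It has a fully faithful right adjoint $y$. Each object and each cospan of $\Ind(\C^\kappa)$ is a directed colimit of ones in the image of $y$ \cite[5.3.5.15]{HTT}. Since \ref{ca:dist} holds on both sides and $y$ preserves limits, $k$ preserves products and pullbacks. It therefore has a left adjoint, which is fully faithful because $y$ is.
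\end{Properties}

\section{Preliminaries on first-order logic}\label{sect:logic}

\subsection{Elementary classes}

A \emph{signature} $\Sigma$ is a small set of sorts and of finitary function and relation symbols, and $|\Sigma|$ is the larger of its cardinality and $\aleph_0$. We write $\Str(\Sigma)$ for the locally finitely presentable category of $\Sigma$-structures, with possibly empty sorts, and homomorphisms. If $\mu \geq |\Sigma|$, a structure $X$ of total cardinality $|X| \leq \mu$ is $\mu^+$-presentable. A class of structures is \emph{elementary} if it consists of the models of a set of finitary first-order sentences.

A homomorphism is itself a structure, for the signature made of two copies of $\Sigma$ and one more function symbol for each sort. We can therefore speak of elementary classes of arrows, of elementarily equivalent arrows $f \equiv g$, and of elementary embeddings $f \preceq g$, which are certain commutative squares.

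For a filter $\Phi$ on a set $K$, the \emph{reduced product} of a family $(X_i)_{i \in K}$ is
\[ \textstyle\prod_\Phi X_i = \displaystyle\colim_{S \in \Phi} \prod_{i \in S} X_i. \]
For a constant family we obtain the reduced power $X^\Phi$ and its diagonal $X \to X^\Phi$. The same formula makes sense in any $\infty$-category with products and directed colimits. In $\Str(\Sigma)$, reduced products commute with finite limits.

\begin{Properties}\label{prop:logic}
Besides the theorems of \Los\ and of L\"owenheim--Skolem and the elementary chain theorem, we use the following results.
\begin{enumerate}[(i)]
\item\label{log:frayne} (Frayne) If $X \equiv Y$ then $X$ embeds elementarily in an ultrapower of $Y$ \cite[\S4.3]{CK}.
\item\label{log:ks} (Keisler--Shelah) A class closed under isomorphism is elementary if and only if it is closed under ultraproducts and \emph{ultraroots}, the latter meaning that it contains $X$ whenever it contains an ultrapower of $X$ \cite[\S6.1]{CK}.
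\item\label{log:fv} (Feferman--Vaught) For each sentence $\varphi$ there are sentences $\psi_1,\dots,\psi_n$ such that the truth of $\varphi$ in $\prod_\Phi X_i$ depends only on $\Phi$ and the sets $\{i : X_i \models \psi_m\}$. An elementary class closed under finite products is closed under all products \cite{FV}, \cite[\S6.3]{CK}.
\item\label{log:bool} For a Stone space $S$ let $Y[S] \subseteq Y^S$ be the substructure of locally constant functions. If the Boolean algebra of clopen subsets of $S$ is elementarily equivalent to $\mathcal P(K)/\Phi$, then $Y[S] \equiv Y^\Phi$ \cite{Ash, Burris}, \cite[\S9.7]{Hodges}.
\end{enumerate}
These are usually stated for non-empty one-sorted structures. They carry over on viewing a $\Sigma$-structure as the part of a one-sorted relational structure that is cut out by unary predicates, since cutting out is functorial and commutes with reduced products.
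\end{Properties}

\begin{Lemma}\label{lem:horn}
An elementary class $\K$ closed under finite products and retracts is closed under all reduced products.
\end{Lemma}

\begin{proof}
Fix an axiom $\varphi$ of $\K$ and a reduced product of members of $\K$. By Properties~\ref{prop:logic}\ref{log:fv}, in checking $\varphi$ we may suppose that only finitely many different factors occur. The reduced product is then a finite product of reduced powers. So it suffices to prove that $Y^\Phi \in \K$ when $Y \in \K$ and $\Phi$ is a proper filter on a set $K$.

Let $S$ be the Stone space of $\mathcal P(K)/\Phi$, and let $S'$ be its Alexandroff duplicate. This is the Stone space on $S \times \{0,1\}$ whose clopen algebra is generated by the sets $V \times \{0,1\}$, for $V$ clopen, and the singletons $\{(s,1)\}$. That algebra is atomic and so, by Tarski's classification, elementarily equivalent to a power set $\mathcal P(K')$. Hence $Y[S'] \equiv Y^{K'}$, which lies in $\K$. Now $s \mapsto (s,0)$ and the projection exhibit $S$ as a retract of $S'$. Therefore $Y[S]$ is a retract of $Y[S']$ and lies in $\K$, and $Y^\Phi \equiv Y[S]$.
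\end{proof}

\subsection{Regular sentences}\label{sect:regular}

A sentence is \emph{regular} if it has the form $\forall \bar x(\varphi \to \psi)$, with $\varphi$ and $\psi$ built from atomic formulas by finite conjunction and $\exists$. It is \emph{coherent} if finite disjunction is allowed too. Both kinds are preserved by directed colimits.

A locally finitely presentable category $\K$ is equivalent to the category of left exact presheaves on its finitely presentable objects. We use this to view $\K$ as a class of structures, with one sort for each such object. It is axiomatised by regular sentences, and is closed under limits, directed colimits and retracts. The category $\K^\atwo$ is again locally finitely presentable, and injectivity with respect to a map between finitely presentable objects of $\K^\atwo$ is expressed by a regular sentence. By \cite[Theorem 2.2]{RAB}, a class closed under products, directed colimits and pure subobjects is defined by a set of such injectivity conditions.

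\subsection{First-order fibration categories}

\begin{Definition}\label{def:fo}
A \emph{first-order fibration category} is a full subcategory $\F \subseteq \Str(\Sigma)$ with the structure of a fibration category, such that:
\begin{itemize}
\item the fibrations and the weak equivalences are elementary classes of arrows;
\item the terminal object and pullbacks of fibrations are those of $\Str(\Sigma)$;
\item the fibrations are closed under retracts in $\Str(\Sigma)^\atwo$.
\end{itemize}
\end{Definition}

Considering the maps $X \to 1$, we see that $\F$ is itself elementary and closed under retracts. For the fibrant objects of a locally finitely presentable model category, the last two conditions are automatic.

\begin{Remark}
It is equivalent to ask that the fibrations and the \emph{trivial fibrations} be elementary. For by Brown's factorisation lemma each map can be written $f = ps$, with $p$ a fibration and $s$ a section of a trivial fibration, and $f \in W$ just when $p$ is trivial. Ultraproducts preserve such factorisations, so $W$ is elementary by Properties~\ref{prop:logic}\ref{log:ks}. Thus Kan complexes and quasicategories are examples, both classes being defined by lifting against maps of finite simplicial sets.
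\end{Remark}

\section{The comparison theorem}\label{sect:comparison}

In this section $\C$ and $\D$ are $\infty$-categories with small products and directed colimits, and $I$ is a directed poset with underlying set $I_0$. We write $\Phi_I$ for the filter on $I_0$ generated by the sets $\{j : j \geq i\}$. Restriction $\D^I \to \D^{I_0}$ has a right adjoint. The induced monad $R$, with unit $\eta$, satisfies
\[ (RX)_i = \prod_{j \geq i} X_j \qquad\text{and}\qquad \colim RX = \textstyle\prod_{\Phi_I} X_j. \]
We call the diagrams $RX$ \emph{cofree}.

\begin{Definition}
A morphism $f \to g$ of $\D^\atwo$ is \emph{null} if it factors through an object of $\D^\atwo$ that is an invertible arrow of $\D$.

A natural transformation $\theta:\colim \to P$ of functors $\D^I \to \D$ is \emph{detecting} if an arrow $f$ of $\D$ is invertible whenever the square $\theta_{\Delta f}:f \to P(\Delta f)$ is null. We say that $\D$ has the \emph{\Los\ property} if $\colim \eta:\colim \to \colim R$ is detecting for each $I$. That is, $f$ is invertible whenever a diagonal $f \to f^{\Phi_I}$ is null.
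\end{Definition}

Null morphisms are preserved by all functors, and a composite is null if one of its factors is.

\begin{Theorem}\label{thm:comparison}
Let $\theta:\colim \to P$ be detecting. Let $G:\X \to \D^I$ and $H:\X \to \D$ be functors, and suppose that the natural transformation $\theta G$ factors as
\[ \colim G \xrightarrow{\ c\ } H \longrightarrow PG. \]
If $u:X \to X'$ is a morphism of $\X$ such that $Hu$ and $c_{X'}$ are invertible, then $c_X$ is invertible.
\end{Theorem}

\begin{proof}
View $Gu$ as an $I$-indexed diagram in $\D^\atwo$, and let $Gu \to \Delta f$ be its colimit cocone. By naturality of $\theta$ at this cocone, $\theta_{\Delta f}$ is the composite
\[ f \simeq \colim Gu \xrightarrow{\ \theta_{Gu}\ } P(Gu) \longrightarrow P(\Delta f) \]
in $\D^\atwo$. By hypothesis $\theta_{Gu}$ factors through the invertible arrow $Hu$. Hence $\theta_{\Delta f}$ is null and $f$ is invertible. Since $Hu \circ c_X \simeq c_{X'} \circ f$, so is $c_X$.
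\end{proof}

\begin{Cor}\label{cor:preserve}
Let $\D$ have the \Los\ property and let $G:\C \to \D$ preserve products. If the comparison $\colim GR \to G \colim R$ of functors $\C^I \to \D$ has a natural retraction, then $G$ preserves $I$-indexed colimits.
\end{Cor}

\begin{proof}
Let $c:\colim G \to G \colim$ be the comparison and $r$ a retraction of $cR$. By naturality,
\[ r \circ (G \colim \eta) \circ c \ \simeq\ r \circ cR \circ \colim G\eta \ \simeq\ \colim G\eta. \]
As $G$ preserves products, there is an equivalence $GR \simeq RG$ carrying $G\eta$ to $\eta G$. So $\colim \eta G$ factors through $c$, and we can apply Theorem~\ref{thm:comparison} to the colimit cocone $u:X \to \Delta \colim X$.
\end{proof}

\begin{Cor}\label{cor:exact}
Let $\C$ be complete and have the \Los\ property.
\begin{enumerate}[(i)]
\item If $\colim R:\C^I \to \C$ is left exact, then so is $\colim:\C^I \to \C$.
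\item If \eqref{eq:dist} is invertible whenever the $X_s$ are cofree, then it is always invertible.
\end{enumerate}
\end{Cor}

\begin{proof}
For (i), apply Corollary~\ref{cor:preserve} to $\lim:\C^K \to \C$ with $K$ finite, noting that $R$ preserves limits.

For (ii), put $I = \prod_s I_s$ and $\X = \prod_s \C^{I_s}$, on which $R$ acts componentwise. Define $G:\X \to \C^I$ and $H:\X \to \C$ by
\[ (GX)_g = \prod_s X_s(g_s), \qquad HX = \prod_s \colim X_s, \]
so that \eqref{eq:dist} is a natural transformation $c:\colim G \to H$ with $cR$ invertible. By a triangle identity, each $\eta:X_s \to RX_s$ has a natural retraction after restriction to $(I_s)_0$. Therefore $G\eta:G \to GR$ has a natural retraction after restriction to $I_0$. Its transpose is a map $\beta:GR \to RG$ with $\beta \circ G\eta \simeq \eta G$. It follows that
\[ \colim \eta G \ \simeq\ (\colim \beta) \circ (cR)^{-1} \circ H\eta \circ c. \]
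Now apply Theorem~\ref{thm:comparison} to the family of colimit cocones $u_s:X_s \to \Delta \colim X_s$. Here $Hu$ is invertible, and $c$ is invertible at families of constant diagrams.
\end{proof}

\begin{Lemma}\label{lem:los}
Each compactly assembled $\infty$-category has the \Los\ property.
\end{Lemma}

\begin{proof}
Write $\Phi = \Phi_I$, and suppose that the diagonal $\delta_f:f \to f^\Phi$ is null.

Consider firstly $\Spc$. Fix a square from $\partial\Delta^n \to \Delta^n$ to $f$, and let $E$ be its space of diagonal fillers. This is a finite limit and $(-)^\Phi$ is left exact, so the composite of the square with $\delta_f$ has space of fillers $E^\Phi$. The latter is non-empty as $\delta_f$ is null. Since $\Phi$ is proper, $E$ is non-empty. As the square and $n \geq 0$ were arbitrary, $f$ is invertible.

In a compactly generated $\infty$-category, the functors $\Map(A,-)$ for $A$ compact preserve reduced powers and are jointly conservative, so that this case follows from the first.

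In general, take $\ell \dashv k$ as in Properties~\ref{prop:ca}\ref{ca:adj}. Since $k$ preserves reduced powers and $k\ell \simeq 1$, we have $\delta_f \simeq k\delta_{\ell f}$. Thus $\ell k \delta_{\ell f}$ is null. The counit $\epsilon$ is invertible at $\ell f$, and $\delta_{\ell f} \circ \epsilon \simeq \epsilon \circ \ell k \delta_{\ell f}$, so $\delta_{\ell f}$ is null. Therefore $\ell f$ is invertible, and so is $f$.
\end{proof}

\section{The homotopy theory of a first-order fibration category}\label{sect:fo}

\begin{Theorem}\label{thm:fo}
Let $\F \subseteq \Str(\Sigma)$ be a first-order fibration category with localisation $\gamma:\F \to \C$.
\begin{enumerate}[(i)]
\item\label{fo:1} $\C$ is locally small, complete and cocomplete, and $\gamma$ preserves products.
\item\label{fo:2} If $A \in \F$ and $\mu \geq |A|, |\Sigma|$, then $\gamma A$ is $\mu^+$-compact.
\item\label{fo:3} If $W$ is closed in $\Str(\Sigma)^\atwo$ under colimits of $\omega$-chains --- for instance, if it is axiomatised by coherent sentences --- then $\C$ has a set of generators.
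\item\label{fo:4} If $\C$ has a set of generators then it is compactly assembled. Moreover $\gamma$ then preserves each directed colimit of $\Str(\Sigma)$ whose terms and vertex lie in $\F$, and in particular it preserves reduced products.
\end{enumerate}
\end{Theorem}

\begin{Assumptions}
Throughout this section $\F$, $\gamma$ and $\C$ are as in the theorem. We prove its four parts in order.
\end{Assumptions}

\subsection{Limits and colimits}

\begin{Lemma}\label{lem:products}
For each filter $\Phi$ on a set $K$, the reduced product is an exact functor $\F^K \to \F$, and so induces a left exact functor $P_\Phi:\C^K \to \C$. Furthermore $\C$ is complete and $\gamma$ preserves products.
\end{Lemma}

\begin{proof}
The objects, fibrations and weak equivalences of a fibration category are closed under finite products. Here they are also closed under retracts, in the case of $W$ by Properties~\ref{prop:fib}\ref{fib:sat}. By Lemma~\ref{lem:horn} all three classes are closed under reduced products. As these commute with finite limits of structures, the functor is exact, and we obtain $P_\Phi$ from Properties~\ref{prop:fib}\ref{fib:lex} and~\ref{fib:diag}.

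In particular, the diagonal $\F \to \F^K$ has a right adjoint, and both functors preserve weak equivalences. The adjunction descends to one between $\C$ and $L(\F^K) \simeq \C^K$. So $\C$ has products, preserved by $\gamma$, as well as finite limits.
\end{proof}

\begin{Lemma}\label{lem:small}
Let $A \in \F$ and $\mu \geq |A|,|\Sigma|$. Then $\Map(\gamma A,\gamma -)$ is the restriction to $\F$ of a functor $\Str(\Sigma) \to \Spc$ preserving $\mu^+$-directed colimits. In particular $\C$ is locally small.
\end{Lemma}

\begin{proof}
Let $T_\mu(A) \subseteq T(A)$ be the essentially small full subcategory on the trivial fibrations with domain of size at most $\mu$, and let $t:A' \to A$ belong to $T(A)$. Any $\mu$ elements of $A'$ lie in an elementary substructure of the arrow $t$ which contains all of $A$ and has size at most $\mu$. This is a trivial fibration $A'' \to A$ with $A'' \subseteq A'$. It follows that the comma category $T_\mu(A)/t$ is filtered, and so weakly contractible. Hence $T_\mu(A)^\op \to T(A)^\op$ is cofinal, and Properties~\ref{prop:fib}\ref{fib:map} gives
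\[ \Map(\gamma A,\gamma X) \simeq \colim_{A' \in T_\mu(A)^\op} \Hom(A',X). \]
Each $A'$ occurring here is $\mu^+$-presentable in $\Str(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fo}\ref{fo:1}]
It remains to construct a colimit of a small diagram $d:K \to \C$. Choose $\mu \geq |\Sigma|$ bounding the number of simplices of $K$ and the sizes of structures representing the values of $d$. The space of cocones from $d$ to $\gamma X$ is a $\mu^+$-small limit of spaces $\Map(\gamma A,\gamma X)$ with $|A| \leq \mu$. Each $X \in \F$ is the $\mu^+$-directed union of its elementary substructures $X'$ of size at most $\mu$, which lie in $\F$. By Lemma~\ref{lem:small}, each cocone to $\gamma X$ therefore factors through a cocone to some $\gamma X'$.

Thus $\C_{d/}$ has a small weakly initial set. It is also complete and locally small, and by \cite[Proposition 2.3.2]{NRS} any such $\infty$-category has an initial object.
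\end{proof}

We next relate directed colimits in $\C$ to reduced products in $\F$. The point is that $RX$ depends only on the family of objects underlying $X$, and families can be rectified.

\begin{Construction}\label{con:theta}
Let $I$ be directed, and let $P:\C^I \to \C$ be restriction to $I_0$ followed by $P_{\Phi_I}$. Each family $X \in \F^{I_0}$ determines a cofree diagram $RX \in \F^I$ and a cocone from $RX$ to $\prod_{\Phi_I} X_j$, natural in $X$, which is a colimit in $\Str(\Sigma)$. As $\gamma$ preserves products, $\gamma R \simeq R\gamma$, compatibly with the units. As $\F^{I_0} \to \C^{I_0}$ is a localisation, the cocones descend to a natural cocone $R \to \Delta P$ over $\C$. We obtain natural transformations of functors $\C^I \to \C$
\[ \pi:\colim R \to P \qquad\text{and}\qquad \theta = \pi \circ \colim \eta:\colim \to P. \]
For a strict diagram $X \in \F^I$, the map $\theta_{\gamma X}$ is induced, naturally in $X$, by the image under $\gamma$ of the strict cocone
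\begin{equation}\label{eq:strict}
X_i \longrightarrow \prod_{j \geq i} X_j \longrightarrow \textstyle\prod_{\Phi_I} X_j.
\end{equation}
\end{Construction}

\begin{proof}[Proof of Theorem~\ref{thm:fo}\ref{fo:2}]
Let $I$ be $\mu^+$-directed, and put $G = \Map(\gamma A,-)$. The composite
\[ \colim GR \longrightarrow G \colim R \xrightarrow{\ G\pi\ } GP \]
is invertible. Indeed, each family in $\C$ comes from one in $\F$, and for these the claim is an instance of Lemma~\ref{lem:small}. So the first map has a natural retraction. Since $\Spc$ has the \Los\ property, Corollary~\ref{cor:preserve} shows that $G$ preserves $I$-indexed colimits.
\end{proof}

\subsection{Generators}

By a \emph{null extension} of an arrow $f$ of $\F$ we mean an elementary embedding $f \preceq f'$ whose image in $\C^\atwo$ is null. We call $\F$ \emph{separated} if each arrow admitting a null extension is a weak equivalence.

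\begin{Lemma}\label{lem:chain}
If $f$ admits a null extension, then for each ordinal $\kappa$ there is a continuous elementary chain $(f_\alpha)_{\alpha \leq \kappa}$ with $f_0 = f$, in which each $f_\alpha \preceq f_{\alpha+1}$ is a null extension.
\end{Lemma}

\begin{proof}
Taking unions at limit ordinals, we need only show that each $g \equiv f$ admits a null extension. By Frayne's theorem $g \preceq f^U$ for some ultrafilter $U$. If $f \preceq f'$ is a null extension then so is $f^U \preceq f'^U$: it is elementary by the theorem of \Los, and null because $(-)^U$ descends to an endofunctor of $\C$. Now compose.
\end{proof}

\begin{Prop}\label{prop:separated}
$\C$ has a set of generators if and only if $\F$ is separated.
\end{Prop}

\begin{proof}
Suppose that $\C$ has a set of generators $\gamma A$, and choose $\mu \geq |\Sigma|$ bounding their sizes. Given $f$ admitting a null extension, take the chain of Lemma~\ref{lem:chain} with $\kappa = \mu^+$. By Lemma~\ref{lem:small}, for each generator we have
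\[ \Map(\gamma A,\gamma f_\kappa) \simeq \colim_{\alpha < \kappa} \Map(\gamma A,\gamma f_\alpha) \]
in $\Spc^\atwo$. A square from $\partial\Delta^n \to \Delta^n$ to this colimit factors through some stage, and acquires a filler at the next. So the colimit is an invertible arrow. Hence $f_\kappa \in W$ and, since $f \equiv f_\kappa$, also $f \in W$.

Conversely, let $\F$ be separated. We claim that the $\gamma A$ with $|A| \leq |\Sigma|$ generate. Let $g:X \to Y$ be an arrow of $\F$ inverted by the corresponding functors $\Map(\gamma A,\gamma-)$, and choose $f \preceq g$ of size at most $|\Sigma|$. Mapping spaces in $\C^\atwo$ are pullbacks of those in $\C$, so $\Map(\gamma f,\gamma -)$ inverts the morphism of arrows $(1,g):1_X \to g$. Therefore $\gamma f \to \gamma g$ factors through $1_{\gamma X}$ and is null. Hence $f \in W$, and so $g \in W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fo}\ref{fo:3}]
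We show that $\F$ is separated. Let $f = f_0 \preceq f_1 \preceq \cdots$ be an $\omega$-chain of null extensions. We work in the fibration category $\F^\atwo$, which presents $\C^\atwo$. By Properties~\ref{prop:fib}\ref{fib:factor} there are levelwise trivial fibrations $f'_n \to f_n$ such that each composite $f'_n \to f_n \to f_{n+1}$ factors strictly through some $w_n \in W$.

For $n \leq N$ define levelwise trivial fibrations $f^N_n \to f_n$ by descending induction:
\[ f^N_N = f_N, \qquad f^N_n = f'_n \times_{f_{n+1}} f^N_{n+1}. \]
The projection $f^N_n \to f^N_{n+1}$ lies over $f_n \to f_{n+1}$. It factors through $w_n \times_{f_{n+1}} f^N_{n+1}$, which is levelwise weakly equivalent to $w_n$ and so belongs to $W$.

Let $U$ be a non-principal ultrafilter on $\omega$, and let $g_n$ be the ultraproduct along $U$ of the $f^N_n$, for $N > n$. We obtain a chain $g_0 \to g_1 \to \cdots$ in which each step factors strictly through a member of $W$, and a map of chains $g_n \to f_n^U$ consisting of levelwise weak equivalences. By the hypothesis on $W$, the arrow $\colim g_n$ belongs to $W$, and $\colim g_n \to \colim f_n^U$ is a levelwise weak equivalence. By 2-out-of-3, $\colim f_n^U \in W$. But this is the union of an elementary chain starting at $f^U$, so it is elementarily equivalent to $f$. Hence $f \in W$.
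\end{proof}

\subsection{Compact assembly}

\begin{proof}[Proof of Theorem~\ref{thm:fo}\ref{fo:4}]
By parts \ref{fo:1} and \ref{fo:2}, $\C$ is locally small and cocomplete, with a set of $\kappa$-compact generators for some $\kappa$. It is therefore presentable. By Proposition~\ref{prop:separated}, $\F$ is separated. Fix a directed poset $I$.

Firstly, the transformation $\theta$ of Construction~\ref{con:theta} is detecting. Each arrow of $\C$ is equivalent to one of the form $\gamma f$, and by \eqref{eq:strict} the square $\theta_{\Delta\gamma f}$ is the image of the diagonal $f \to f^{\Phi_I}$. Choose an ultrafilter $U \supseteq \Phi_I$. If the square is null, then the composite $f \to f^{\Phi_I} \to f^U$ is a null extension, and so $f \in W$.

Secondly, let $\X \subseteq \F^I$ be the full subcategory of diagrams whose colimit in $\Str(\Sigma)$ lies in $\F$. Put $GX = \gamma X$ and $HX = \gamma(\colim X)$. The cocone \eqref{eq:strict} factors naturally through the strict colimit, so $\theta G$ factors through the comparison $c:\colim G \to H$. Theorem~\ref{thm:comparison}, applied to the strict cocone $u:X \to \Delta\colim X$, shows that $c_X$ is invertible. This proves the assertion about $\gamma$.

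In particular, $\gamma$ preserves the colimits of strict cofree diagrams, which is to say that $\pi:\colim R \to P$ is invertible. This has three consequences.
\begin{itemize}
\item $\C$ has the \Los\ property, because $\theta$ is detecting.
\item $\colim R$ is left exact, because $P$ is so by Lemma~\ref{lem:products}.
\item The map \eqref{eq:dist} is invertible when the $X_s$ are cofree. Indeed, they are then the images of cofree diagrams in $\F$. For these, \eqref{eq:dist} is an isomorphism in $\Str(\Sigma)$, and all the products and directed colimits appearing in it lie in $\F$ and are preserved by $\gamma$.
\end{itemize}
By Corollary~\ref{cor:exact}, directed colimits in $\C$ commute with finite limits and distribute over products. So $\C$ is compactly assembled by Properties~\ref{prop:ca}.
\end{proof}

\section{First-order model structures on algebraically fibrant objects}\label{sect:fibrant}

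For a set $J$ of morphisms in a category $\M$, let $\JFib$ be the category of algebraically $J$-fibrant objects. These are objects $X$ with a chosen extension along $j$ of each map $A \to X$, for each $j:A \to B$ in $J$, and the morphisms preserve the choices. We use the following case of \cite[Theorem 32]{BH}.

\begin{Theorem}[Bourke--Henry]\label{thm:BH}
Let $\M$ be a combinatorial model category and $J$ a set of trivial cofibrations such that each $J$-injective object is fibrant. Then $\JFib$ has a Quillen model structure whose fibrations and weak equivalences are created by the forgetful functor $U:\JFib \to \M$, and $U$ is a right Quillen equivalence.
\end{Theorem}

It matters here that $J$ need not generate the trivial cofibrations, since this lets us keep $J$ finitary after a Bousfield localisation.

\begin{Theorem}\label{thm:model}
Each compactly assembled $\infty$-category $\C$ is presented by a combinatorial Quillen model category such that:
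\begin{enumerate}[(i)]
\item the underlying category is locally finitely presentable;
\item all objects are fibrant;
\item the fibrations and the weak equivalences are axiomatised by regular sentences.
\end{enumerate}
\end{Theorem}

\begin{proof}
Take $\ell \dashv k:\D \to \C$ as in Properties~\ref{prop:ca}\ref{ca:adj}. We construct a model for $\D$, localise it, and finally axiomatise the new weak equivalences.

\emph{A model for $\D$.} Write $\D = \Ind(\A)$ with $\A$ small and finitely cocomplete. Then $\D$ is the full subcategory of presheaves on $\A$ that are local for the maps
\begin{equation}\label{eq:local}
\emptyset \to y(0) \qquad\text{and}\qquad y(b) \sqcup_{y(a)} y(c) \to y(b \sqcup_a c),
\end{equation}
where $y$ is the Yoneda embedding. It is closed under limits and directed colimits of presheaves.

Choose a Kan-enriched category $\mathbf A$ modelling $\A$. The projective model structure on the locally finitely presentable category $[\mathbf A^\op,\sSet]$ presents presheaves on $\A$ \cite[4.2.4.4]{HTT}. Its directed colimits are homotopy colimits, and it has a set $J_0$ of generating trivial cofibrations between finitely presentable objects. The sources in \eqref{eq:local} are represented by the initial object and by double mapping cylinders of representables, and the targets by representables, which are fibrant. Taking mapping cylinders, we represent the maps \eqref{eq:local} by a set $S$ of cofibrations between finitely presentable cofibrant objects.

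The left Bousfield localisation $\M$ at $S$ is a combinatorial simplicial model category presenting $\D$ \cite[A.3.7.3]{HTT}. Let $J$ consist of $J_0$ and the pushout-products of members of $S$ with the maps $\partial\Delta^n \to \Delta^n$. These are trivial cofibrations of $\M$, and the $J$-injective objects are exactly the $S$-local projectively fibrant ones, that is, the fibrant objects of $\M$.

By Theorem~\ref{thm:BH}, $\N = \JFib$ is a model category presenting $\D$ in which all objects are fibrant. The members of $J$ have finitely presentable domains and codomains. So $\N$ is locally finitely presentable, and $U$ preserves limits and directed colimits. Being right transferred, $\N$ is combinatorial. The localisation functor $\N \to \D$ sends $X$ to the presheaf represented by $UX$, and so preserves products and directed colimits.

A map between fibrant objects of $\M$ is a fibration just when it is a projective fibration \cite[3.3.16]{Hirschhorn}. So the fibrations of $\N$ are defined by lifting against the image $J_1$ of $J_0$ under the left adjoint of $U$. This consists of maps between finitely presentable objects, whence the fibrations are axiomatised by regular sentences.

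\emph{A model for $\C$.} Let $q:\N \to \D \to \C$ be the composite with $k$, and $W_q$ the class of maps that it inverts. Having a fully faithful left adjoint, $k$ is a localisation. Hence $q$ exhibits $\C$ as the localisation of $\N$ at $W_q$. It preserves products and directed colimits.

The fibrations of $\N$ and the class $W_q$ form a model structure, by the usual argument for right Bousfield localisation \cite[Chapter 5]{Hirschhorn}, which is short in this case. For each $B$ in a set of generators of $\C$, choose a cosimplicial resolution $B^\bullet$ of an object of $\N$ representing $\ell B$. The functor $\Hom(B^\bullet,-):\N \to \sSet$ is right Quillen \cite[\S5.4]{Hovey}. As all objects are fibrant, it sends $X$ to a model of $\Map(\ell B,X) \simeq \Map(B,qX)$. So the fibrations lying in $W_q$ are exactly the maps with the right lifting property against
\[ I_1 = J_1 \cup \{\, B^\bullet \otimes \partial\Delta^n \to B^\bullet \otimes \Delta^n \,\}_{B,n}. \]
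Moreover $W_q$ satisfies 2-out-of-3, is closed under retracts, and contains the trivial cofibrations of $\N$. By the recognition theorem \cite[2.1.19]{Hovey}, there is a model structure with weak equivalences $W_q$ generated by $I_1$ and $J_1$. It presents $\C$ and has the same fibrations as $\N$.

\emph{The weak equivalences.} The class $W_q$ is closed under products and directed colimits. By Section~\ref{sect:regular} it remains to show that if $f \to g$ is pure in $\N^\atwo$ and $g \in W_q$, then $f \in W_q$. By \cite[2.30]{AR}, $f \to g$ is the colimit of a directed diagram $(f \to g_i)_{i \in I}$ of split monomorphisms under $f$. Choose retractions $g_j \to f$. The maps
\[ g_i \longrightarrow \prod_{j \geq i} g_j \longrightarrow \prod_{j \geq i} f \longrightarrow f^{\Phi_I} \]
form a cocone, and so the diagonal $f \to f^{\Phi_I}$ factors through $g$. Since $q$ preserves reduced powers, the diagonal $qf \to (qf)^{\Phi_I}$ is null. By Lemma~\ref{lem:los}, $qf$ is invertible.
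\end{proof}

\section{Recognising first-order homotopy theories}\label{sect:recognise}

We now put the two preceding sections together.

\begin{Theorem}\label{thm:main}
For an $\infty$-category $\C$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\C$ is compactly assembled.
\item $\C$ is presented by a combinatorial Quillen model structure on a locally finitely presentable category, in which all objects are fibrant and whose fibrations and weak equivalences are axiomatised by regular sentences.
\item $\C$ is presented by a first-order fibration category whose weak equivalences are closed under colimits of $\omega$-chains.
\item $\C$ is presented by a first-order fibration category and has a set of generators.
\end{enumerate}
\end{Theorem}

\begin{proof}
Theorem~\ref{thm:model} shows that (i) implies (ii), which implies (iii) since regular sentences are preserved by directed colimits. The implications from (iii) to (iv) and from (iv) to (i) are parts \ref{fo:3} and \ref{fo:4} of Theorem~\ref{thm:fo}.
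\end{proof}

In the stable case there is also a criterion that does not mention logic.

\begin{Cor}\label{cor:stable}
For a presentable stable $\infty$-category $\C$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\C$ is dualisable.
\item $\C$ is presented by a first-order fibration category.
\item $\C$ is presented by a combinatorial model structure on a locally finitely presentable category, in which all objects are fibrant and the weak equivalences are closed under directed colimits.
\end{enumerate}
\end{Cor}

\begin{proof}
By Theorem~\ref{thm:main}, (i) is equivalent to (ii) and implies (iii). Given a model as in (iii), the localisation functor preserves products and directed colimits, and each directed diagram in $\C$ lifts to the model \cite[1.3.4.25]{HA}. So directed colimits distribute over products in $\C$. They commute with finite limits by stability, and Properties~\ref{prop:ca} applies.
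\end{proof}

Separatedness passes from objects to objects with extra structure. This yields free constructions for first-order structure, whatever the complexity of its axioms.

\begin{Theorem}\label{thm:structure}
Let $\E$ and $\F$ be first-order fibration categories over signatures $\Sigma' \supseteq \Sigma$. Suppose that taking reducts defines an exact functor $V:\E \to \F$ reflecting weak equivalences, and that $L(\F)$ is compactly assembled. Then $L(\E)$ is compactly assembled, and $L(V)$ preserves directed colimits and has a left adjoint. If $L(\F)$ is compactly generated then so is $L(\E)$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:separated}, $\F$ is separated. As $V$ preserves null extensions and reflects weak equivalences, $\E$ is separated too. So $L(\E)$ has a set of generators and is compactly assembled.

Now $V$ preserves products and reduced products, as do both localisation functors by Theorem~\ref{thm:fo}\ref{fo:4}. Hence the left exact functor $L(V)$ preserves all limits, and the colimits of cofree diagrams. By Corollary~\ref{cor:preserve} and Lemma~\ref{lem:los} it preserves directed colimits, and so it has a left adjoint. Since $L(V)$ is also conservative, this left adjoint takes a set of compact generators to a set of compact generators.
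\end{proof}

Let $\gamma:\F \to \C$ be a first-order presentation of a compactly assembled $\infty$-category. Call a full subcategory $\C_0 \subseteq \C$, closed under equivalence, \emph{elementary} if $\gamma^{-1}\C_0$ is an elementary class. The second part of the next result is a homotopical form of the theorem of Volger \cite{Volger}.

\begin{Cor}\label{cor:volger}
The subcategory $\C_0$ is elementary if and only if it is closed under the ultraproducts and ultraroots of $\C$, so that the notion does not depend on $\F$. Moreover $\C_0$ is elementary and closed under finite limits if and only if it is closed under small limits and directed colimits.
\end{Cor}

\begin{proof}
The first claim follows from Properties~\ref{prop:logic}\ref{log:ks}, because $\gamma$ is essentially surjective and preserves ultraproducts.

Let $\C_0$ be elementary and closed under finite limits, and put $\E = \gamma^{-1}\C_0$. By Properties~\ref{prop:logic}\ref{log:fv}, $\E$ is closed under products. So $\C_0$ is closed under small limits, and hence under retracts. Therefore $\E$ inherits from $\F$ the structure of a first-order fibration category, and $L(\E) \simeq \C_0$ by Properties~\ref{prop:fib}\ref{fib:map}. By Theorem~\ref{thm:structure}, $\C_0$ is closed under directed colimits.

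Conversely, let $\C_0$ be closed under limits and directed colimits. It is then closed under ultraproducts, and is reflective by \cite[Theorem 6.2]{RS}. Suppose that $X^U \in \C_0$, and represent the reflection of $X$ by an arrow $f$ of $\F$. Both ends of $\gamma(f^U)$ lie in $\C_0$. So $\gamma f \to \gamma(f^U)$ factors through the levelwise reflection of $\gamma f$, which is invertible. Thus $f \preceq f^U$ is a null extension, $f \in W$, and $X \in \C_0$.
\end{proof}

\begin{Example}
Let $X$ be a Hausdorff space and $\Sh(X)$ its $\infty$-category of sheaves of spaces. If $X$ is locally compact then $\Sh(X)$ is compactly assembled \cite[\S21.1.7]{SAG}. Conversely, if $\Sh(X)$ is compactly assembled, then \eqref{eq:dist} for subterminal objects says that the open sets form a continuous lattice, so that $X$ is locally compact \cite[VII.4]{Johnstone}. Hence $\Sh(X)$ has a first-order presentation just when $X$ is locally compact.

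In particular $\Sh(\mathbb Q)$ has none and $\Sh(\mathbb R)$ has one. The latter is not compactly generated: the support of a compact object is a compact open set, and so is empty.
\end{Example}

\begin{Example}
Consider the folk model structure on strict $\omega$-categories \cite{LMW}. It is combinatorial and locally finitely presentable, and all objects are fibrant. Its generating cofibrations are maps between finitely presentable objects. Thus its trivial fibrations are elementary, and its weak equivalences are closed under directed colimits \cite{RR}. Nevertheless \emph{no} first-order fibration category presents its homotopy theory. In particular, stability is needed in Corollary~\ref{cor:stable}.

To see this, let $E_0$ consist of two objects $a$ and $b$. Form $E_{n+1}$ by freely adjoining an $(n+1)$-cell to $E_n$ for each ordered pair of parallel $n$-cells. The colimit of the $E_n$ is their homotopy colimit, and its map to $1$ is a trivial fibration.

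On the other hand, each reversible cell of $E_n$, in the sense of \cite{LMW}, is an identity. This is clear above dimension $n$. If it holds in dimension $m+1$, then a reversible $m$-cell is strictly invertible. The number of occurrences of generating $m$-cells is additive under composition, so such a cell contains none and is an identity. Since objects modulo reversible $1$-cells are invariant under weak equivalence, the maps $a,b:1 \to E_n$ differ in the homotopy category. Their homotopy pullback therefore has no objects, for every $n$, whereas over $\colim E_n \simeq 1$ it is terminal. So directed homotopy colimits do not commute with pullbacks, and Theorem~\ref{thm:main} applies.
\end{Example}

\begin{Example}
Finally, we show that generators are needed in Theorem~\ref{thm:main}(iv), even for the exactness of directed colimits. A \emph{bornological set} is a set with an ideal of subsets, called bounded, that contains the singletons. Let $\Born$ be the category of these and the maps preserving boundedness.

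Take two sorts and a relation between them, so that a structure is a pair $(X,P)$ with a subset $B_p \subseteq X$ for each $p \in P$. Let $\F$ consist of those for which $P$ is non-empty and the $B_p$ are directed under inclusion and cover $X$. The $B_p$ generate a bornology, which gives an essentially surjective functor $\F \to \Born$. Let $W$ be the class of maps that it inverts. Call $f:(X,P) \to (X',P')$ a fibration if
\[ \forall p \in P\ \ \forall p' \in P'\ \ \exists r \in P\ \ \big(\, fr = p' \ \text{ and }\ B_p \cap f^{-1}B_{p'} \subseteq B_r \,\big). \]
Both classes are elementary. It is immediate from the formula that fibrations include the isomorphisms and the maps to $1$, that they are closed under composition and retracts, and that the pullback of a fibration along a map of $\F$ is a fibration in $\F$ carrying the pullback bornology.

For a bounded map $\varphi:X \to X'$, let $Z_\varphi = (X,P \times P')$ with $B_{(p,p')} = B_p \cap \varphi^{-1}B_{p'}$. Its projections to $(X,P)$ and $(X',P')$ are fibrations, and the first is trivial. When $\varphi$ underlies a homomorphism, this factors it as a weak equivalence followed by a fibration. So $\F$ is a first-order fibration category. Moreover, among the spans $(X,P) \leftarrow Z \to (X',P')$ that induce $\varphi$ and whose first leg is a trivial fibration, $Z_\varphi$ is terminal. By Properties~\ref{prop:fib}\ref{fib:map}, $L(\F) \simeq \Born$.

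Directed colimits in $\Born$ are not left exact. Give $\mathbb N$ and its quotients $\mathbb N/\{0,\dots,n\}$ the bornologies in which all subsets are bounded. The colimit of the quotients is a point, and the fibre of $\mathbb N$ over it is $\mathbb N$ itself. The fibres over the collapsed points are the sets $\{0,\dots,n\}$, and in their colimit only the finite subsets are bounded.
\end{Example}

\end{document}
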